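\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{TwoThm}{Two-Factor Theorem}
\newtheorem*{GenThm}{Generic Value Theorem}
\newtheorem*{ThreeThm}{Three-Factor Theorem}
\newtheorem*{HardThm}{Hardness Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}

\title{On the Generic Value of Stable Commutator Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the stable commutator length of generic words in free products of free abelian groups.

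For two factors, Brantner showed that the scl of a generic word of reduced length $m$ approaches $\frac m4-1$ as $m$ grows. We prove that it equals $\frac m4-1$ unless $m=4$ or $m=8$, and that both exceptions are real.

For $k$ factors, the answer depends on the pattern in which the word visits them. Under an explicit condition, which holds for almost all long patterns when $k$ is fixed, generic words have scl exactly $\frac12(m-\nu-k)$. Here $\nu$ is the fractional cycle packing number of the graph of transitions between factors. For unrestricted patterns, deciding whether this formula holds is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

The stable commutator length ($\scl$) of a loop measures how much genus is needed, per turn, to fill its multiples by surfaces. This paper is concerned with the following question:
\begin{quote}
What is the $\scl$ of a typical loop in a wedge of tori, if we know only the order in which it visits the tori?
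\end{quote}

Calegari \cite{sails} reduced the computation of $\scl$ in free products of free abelian groups to an optimisation problem over polyhedra of flows. Chen \cite{chen} extended the method to all factors on which $\scl$ vanishes. The polyhedra are complicated, so one looks for statements about most words. Calegari and Walker \cite{CW} found the leading asymptotics of $\scl$ for a random word of large classical length in a free group.

Brantner \cite{brantner} instead fixed the reduced length $m$, which is the number of syllables, and let the exponents be generic. For two factors and $m=2n>4$, the estimates behind his Generic Word Theorem give $\scl(w)=\frac n2-1$ when $n$ is odd, and
$$\frac n2-1\leq \scl(w)\leq \frac n2-\frac{(n-1)!-1}{n(n-2)!-2}$$
when $n$ is even. This interval has length about $\frac1n$, and he left the exact maximum of $\scl$ for even $n$ as an open problem. For $k>2$ factors he obtained the generic lower bound $\frac m4-\frac k2$ and explained why his upper bound does not extend. We are not aware of later progress on either point.

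The difficulty for even $n$ is one of parity. Every even permutation of $n$ points is a product of two $n$-cycles (a fact usually credited to Gleason, see \cite{bertram}), but no odd permutation is. We show that for $n\geq5$ this obstruction disappears once each of the two cycles may be replaced by an average of two cycles. This settles the case of two factors, and it is the local move from which we build surfaces for any number of factors. Related questions without averaging arise in the study of embeddings of Eulerian digraphs with prescribed faces, see \cite{EE}.

\subsection{Main Results}
Let $G=A_1\ast\dots\ast A_k$, where $k\geq2$ and the $A_i$ are free abelian. Free groups are included. A \emph{word} is an element $w=w_1\cdots w_m\in[G,G]$ with \emph{syllables} $w_s\in A_{\pi(s)}\setminus\{1\}$, where $\pi(s)\neq\pi(s+1)$ for all $s\in\ZZ/m$. We call $\pi(s)$ the \emph{colour} of $s$ and the cyclic sequence $\pi$ the \emph{pattern} of $w$. We assume that every colour $i$ occurs. It then occurs $n_i\geq2$ times.

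A word has a \emph{short relation} if, for some $i$, a nonempty product of fewer than $n_i$ syllables of colour $i$ is trivial (repetitions allowed). Generic words, in the sense of Definition \ref{def:generic}, have no short relation.

\begin{TwoThm}
Let $k=2$ and $m\neq4,8$. Every word of reduced length $m$ satisfies $\scl(w)\leq\frac m4-1$. Equality holds for all words without short relations, and hence generically.

For $m=8$, the maximum of $\scl$ is $\frac76$, and $\scl$ is not generically constant on $\ZZ\ast\ZZ$.
\end{TwoThm}

For $m=4$, every word is a commutator of two syllables and has $\scl$ equal to $\frac12$.

To treat more factors, we need some invariants of the pattern.

\begin{definition}
The \emph{transition graph} $\Gamma$ has the colours as vertices, and an edge $e_s$ from $\pi(s)$ to $\pi(s+1)$ for each $s\in\ZZ/m$. Let $N_{ij}$ be the number of edges from $i$ to $j$. The \emph{thickness} $\theta$ is the least nonzero $N_{ij}$.

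Let $\nu$ be the largest total weight of a nonnegative weighting of the directed cycles of $\Gamma$ which covers every edge with weight one. The pattern is \emph{integral} if $\nu$ is attained by a partition of the edges into cycles. It is \emph{thick} if $\theta\geq10$ and, in addition, either $\pi$ is integral or $\theta\geq2k^2$.

The \emph{link} of a colour $i$ is the graph on the neighbours of $i$ in which $h$ and $j$ are joined whenever $hij$ or $jih$ occurs in $\pi$.
\end{definition}

Since $\Gamma$ is Eulerian, $\nu$ is its usual fractional cycle packing number, and can be found in polynomial time by linear programming. For $k\leq5$ all patterns are integral (Remark \ref{rem:scope}), so thick simply means $\theta\geq10$.

Write $\sigma(\pi)$ for the maximum of $\scl$ over all words with pattern $\pi$ in all groups $G$ as above. This is also the generic value: for every $\epsilon>0$, words with pattern $\pi$ generically have $\scl$ in $[\sigma(\pi)-\epsilon,\sigma(\pi)]$ (Lemma \ref{lem:bounds}). Set
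$$\sigma_0(\pi)=\tfrac12(m-\nu-k).$$
We always have $\sigma_0\leq\sigma\leq\sigma_0+\frac k2$. Our main result is the following.

\begin{GenThm}
Suppose that all links of $\pi$ are connected. Then $\sigma(\pi)\leq\sigma_0(\pi)+\frac k\theta$. If $\pi$ is moreover thick, then $\sigma(\pi)=\sigma_0(\pi)$, and every word with pattern $\pi$ and without short relations satisfies
$$\scl(w)=\frac{m-\nu-k}{2}.$$
\end{GenThm}

For fixed $k$, the proportion of patterns which are thick and have connected links tends to one as $m\to\infty$. The condition on links cannot be dropped, however large $\theta$ is. For three factors we can say exactly what happens without it.

\begin{ThreeThm}
Let $k=3$ and $\theta\geq10$, and put $W=N_{12}-N_{21}$. Then
$$\sigma(\pi)=\begin{cases}\frac{m+|W|}{4}-\frac32&\text{if all links are connected,}\\[2pt] \frac m4-1&\text{otherwise.}\end{cases}$$
\end{ThreeThm}

Unless $\mathsf P=\mathsf{NP}$, no efficiently computable formula covers all patterns:

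\begin{HardThm}
It is NP-hard to distinguish the patterns with $\sigma=\sigma_0$ from those with $\sigma\geq\sigma_0+\frac14$. This remains true for thick patterns with exactly one disconnected link.
\end{HardThm}

The Complexity Theorem of \cite{brantner} draws its hardness from exponents written in binary. Here the input contains no exponents.

Section \ref{sec:background} puts Calegari's formula in a form suited to many factors. Section \ref{sec:estimates} contains the basic bounds and the Two-Factor Theorem. We prove the Generic Value Theorem in Section \ref{sec:generic}, and the last two theorems in Section \ref{sec:links}.

\section{Background}\label{sec:background}

\subsection{Relations and Generic Words}
Let $S_i=\pi^{-1}(i)$. A \emph{relation} of colour $i$ is a nonzero vector $\lambda\in\ZZ_{\geq0}^{S_i}$ with $\prod_s w_s^{\lambda_s}=1$. Its \emph{size} is $\sum_s\lambda_s$. Positive constant vectors are always relations, since $w\in[G,G]$. So the least size $\ell_i$ of a relation of colour $i$ is at most $n_i$, and $w$ has no short relation precisely when $\ell_i=n_i$ for all $i$.

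Fix a basis of each $A_i$. The exponents with which a basis element appears in the syllables form an \emph{exponent vector} in $U_i=\{z\in\ZZ^{S_i}\mid\sum_s z_s=0\}$. The following notion is Brantner's, stated for $k$ factors.

\begin{definition}\label{def:generic}
Words with pattern $\pi$ have a property \emph{generically} if there are sets $Z_i\subset U_i$, each a finite union of submodules of smaller rank, such that the property holds whenever, for each $i$, some exponent vector of colour $i$ lies outside $Z_i$.
\end{definition}

A vector $\lambda$ is a relation only if it is orthogonal to all exponent vectors of its colour. If $\lambda$ is not constant, then $\lambda^\perp\cap U_i$ has smaller rank than $U_i$. Hence for every $L$, words generically have no nonconstant relation of size less than $L$. In particular, they generically have no short relation.

\subsection{Stable Commutator Length}
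By definition, $\scl(w)=\lim_r\cl(w^r)/r$, where $\cl$ counts the commutators needed to express an element. We use the topological description \cite[Propositions 2.10 and 2.13]{book}. Represent $w$ by a loop in a space with fundamental group $G$. Then $\scl(w)$ is the infimum of $-\chi(\Sigma)/2M$ over all maps of compact oriented surfaces $\Sigma$, without closed components, whose boundary covers the loop positively with total degree $M$. No component of $\Sigma$ can be a disc, because $w$ has infinite order.

\subsection{Calegari's Formula}
A \emph{decomposition} of $\Gamma$ is a finitely supported nonnegative weighting $p$ of its closed directed walks which covers every edge with weight one, counting multiplicity. Write $|p|$ for the total weight. Closed walks split into simple cycles, so $\max|p|=\nu$.

A \emph{corner} at $i$ of a closed walk is a pair of consecutive edges meeting at $i$. It has the form $(e_{t-1},e_s)$ with $s,t\in S_i$, and we say that it makes the \emph{turn} $s\to t$. The \emph{turn matrix} $v_i(p)$ has as its $(s,t)$ entry the total weight of the corners making this turn. It is doubly stochastic.

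Consider a closed walk in the complete digraph with loops on $S_i$, whose numbers of visits to the vertices form a relation. The matrix which counts its steps $s\to t$ is called a \emph{disc-vector}. For a doubly stochastic matrix $v$, put
$$\kappa_i(v)=\sup\Big\{\sum_j a_j\ \Big|\ \sum_j a_jd_j\leq v,\ \ a_j\geq0,\ \ d_j\text{ disc-vectors}\Big\},$$
where the sums are finite and the inequality is entrywise.

The next statement is Calegari's formula \cite{sails}, with the factors arranged around a central vertex. The central polygons play the same role as in \cite{rational,walker}. We include a proof because we need this particular form.

\begin{proposition}\label{prop:formula}
With $p$ ranging over all decompositions of $\Gamma$, we have
$$\scl(w)=\frac12\Big(m-\sup_p\Big(|p|+\sum_i\kappa_i(v_i(p))\Big)\Big).$$
\end{proposition}

\begin{proof}
Take a torus for each $A_i$ and join it to a common centre by an interval with midpoint $q_i$. Represent $w$ by the obvious loop. The points $q_i$ cut it into $m$ outer segments, one for each syllable, and $m$ central segments, one for each edge of $\Gamma$.

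Let $\Sigma$ be a surface of degree $M$, mapped transversely to the $q_i$. We remove closed curves from their preimage by compression, as in \cite[Section 3.2]{sails}. The remaining $mM$ arcs cut $\Sigma$ into central and outer pieces, and
$$-\chi(\Sigma)=mM-\sum_{\text{pieces }Q}\chi(Q).$$
The boundary components of the central pieces are closed walks in $\Gamma$. Giving each the weight $1/M$ defines a decomposition $p$, and the central pieces contribute at most $M|p|$ to the sum. The arc at a corner $(e_{t-1},e_s)$, read from the outer side, leads from the end of syllable $s$ to the start of syllable $t$. Thus the outer discs of colour $i$ give disc-vectors whose sum is at most $Mv_i(p)$. There are at most $M\kappa_i(v_i(p))$ of them, and all other outer pieces have $\chi\leq0$. This proves ``$\geq$''.

Conversely, fix $p$ and inequalities $\sum_ja_{ij}d_{ij}\leq v_i(p)$. With the walks and disc-vectors fixed, the constraints on the weights are rational and linear, so we may assume that all weights are rational. Let $M$ clear their denominators. Take $Mp(C)$ central discs for each walk $C$, and $Ma_{ij}$ outer discs for each $d_{ij}$. The remainder $M(v_i(p)-\sum_ja_{ij}d_{ij})$ is a nonnegative integral circulation. It is traced out by at most $n_i$ closed walks, one for each component of its support. Their classes in the abelian group $A_i$ have trivial product, so they bound a planar surface with $\chi\geq-n_i$. Gluing all pieces along arcs with equal turns gives a surface of degree $M$ with
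$$-\chi(\Sigma)\leq M\Big(m-|p|-\sum_{i,j}a_{ij}\Big)+m.$$
Now let $M\to\infty$.
\end{proof}

For $k=2$ and $m=2n$, it suffices to use walks of length two, which we call \emph{digons}. Index the syllables of each colour by $\ZZ/n$. The formula then takes its original form (\cite{sails}, see also \cite[Section 2.2]{brantner}):
\begin{equation}\label{eq:two}
\scl(w)=\tfrac12\big(n-\max(\kappa_1(v_1)+\kappa_2(v_2))\big).
\end{equation}
Here $v_1,v_2$ range over doubly stochastic matrices which are \emph{paired}, meaning that $(v_1)_{s,t}=(v_2)_{t-1,s}$ for all $s,t$.

\section{Estimates}\label{sec:estimates}

\subsection{General Bounds}
The \emph{universal word} with pattern $\pi$ has $A_i=\ZZ^{S_i}/\ZZ(1,\dots,1)$, and its syllables are the images of the basis vectors. All its relations are constant. Both this word and the lower bound in the next lemma come from \cite{brantner}. Part (ii) is in the spirit of the Surgery Theorem of \cite{sails}.

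\begin{lemma}\label{lem:bounds}
The universal word has $\scl$ equal to $\sigma(\pi)$. For any word $w$ with pattern $\pi$:
\begin{enumerate}[(i)]
\item $\frac12\big(m-\nu-\sum_i\frac{n_i}{\ell_i}\big)\leq\scl(w)\leq\frac12(m-\nu)$.
\item If $w$ has no nonconstant relation of size less than $L$, then $\scl(w)\geq\sigma(\pi)-\frac m{2L}$.
\end{enumerate}
In particular, words without short relations satisfy $\sigma_0\leq\scl(w)\leq\sigma\leq\sigma_0+\frac k2$.
\end{lemma}

\begin{proof}
Every disc-vector of the universal word is a disc-vector of $w$, so Proposition \ref{prop:formula} gives the first claim. The entries of $v_i(p)$ sum to $n_i$, and those of a disc-vector sum to at least $\ell_i$. Hence $0\leq\kappa_i\leq n_i/\ell_i$, which gives (i). In (ii), a disc-vector of $w$ which is not a disc-vector of the universal word has entry sum at least $L$. Such vectors contribute at most $n_i/L$ to $\kappa_i$.
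\end{proof}

We identify a bijection $g$ with the $0$-$1$ matrix having ones at the positions $(x,g(x))$. A square matrix is \emph{Hamiltonian} if it is a convex combination of permutations with a single cycle. These permutations are disc-vectors for every word. Therefore
\begin{equation}\label{eq:ham}
v_i(p)\text{ Hamiltonian}\quad\Longrightarrow\quad\kappa_i(v_i(p))\geq1 .
\end{equation}
To prove $\sigma=\sigma_0$, it is thus enough to find a decomposition of weight $\nu$ whose turn matrices are all Hamiltonian.

\subsection{Removing the Parity Obstruction}
Let $X,Y$ be sets of size $r$ and let $\alpha:Y\to X$ be a bijection. A bijection $g:X\to Y$ \emph{fits} $\alpha$ if $\alpha g$ is an $r$-cycle.

\begin{lemma}[Averaging]\label{lem:average}
Let $\alpha,\beta:Y\to X$ be bijections.
\begin{enumerate}[(i)]
\item If $r\geq3$ and $z\in X$, there are $g$ fitting $\alpha$ and $h$ fitting $\beta$ with $g(z)=h(z)$.
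\item If $r\geq5$, or if $\gamma=\alpha\beta^{-1}$ is even, there are $g_1,g_2$ fitting $\alpha$ and $h_1,h_2$ fitting $\beta$ such that $g_1+g_2=h_1+h_2$ as matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\geq3$ and $z\in X$. We can pick $y\in Y$ with $\alpha(y)\neq z$ and $\beta(y)\neq z$. Define $\alpha':Y\setminus\{y\}\to X\setminus\{z\}$ to agree with $\alpha$, except that it sends $\alpha^{-1}(z)$ to $\alpha(y)$. Define $\beta'$ in the same way. If $g'$ fits $\alpha'$, then its extension $g$ with $g(z)=y$ fits $\alpha$, because $\alpha g$ is the cycle $\alpha'g'$ with $z$ inserted just before $\alpha(y)$. The same holds for $\beta$. This proves (i), and shows that the conclusion of (ii) passes from $(\alpha',\beta')$ to $(\alpha,\beta)$.

Put $x=\beta(y)$, so that the conditions on $y$ read $x\neq z$ and $\gamma(x)\neq z$. The permutation
$$(z\ \ \gamma(x))\circ\gamma\circ(z\ \ x)$$
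fixes $z$ and restricts to $\gamma'=\alpha'\beta'^{-1}$. In particular, $\gamma'$ and $\gamma$ have the same sign. We now split cases.

\textbf{Case (1):} $\gamma$ is even. Repeated reduction brings us to $r\leq2$. Then $\alpha=\beta$ and the claim is trivial.

\textbf{Case (2):} $r=4$ and $\gamma$ is a transposition. We prove the conclusion here as well. Identify $X=Y=\{1,2,3,4\}$ so that $\beta=\mathrm{id}$ and $\alpha=(1\,2)$. Take $h_1=(1\,3\,2\,4)$ and $h_2=h_1^{-1}$, so that
$$h_1+h_2=\begin{pmatrix}0&0&1&1\\0&0&1&1\\1&1&0&0\\1&1&0&0\end{pmatrix}.$$
The bijections $g_j=(1\,2)\circ h_j$ fit $\alpha$. Their sum is this matrix with the first two columns exchanged, which is the same matrix.

\textbf{Case (3):} $\gamma$ is odd and $r\geq5$. Reduce to $r=5$. The cycle type of $\gamma$ is then $(2,1,1,1)$, $(3,2)$ or $(4,1)$. For the first type, let $z$ be a fixed point. The reduction simply deletes it. For the other two, take $z$ in the longest cycle and $x=\gamma(z)$. The reduction shortens this cycle by two and makes $x$ a fixed point. In each instance we arrive at Case (2).
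\end{proof}

\subsection{Two Factors}

\begin{proof}[Proof of the Two-Factor Theorem]
Let $m=2n$ with $n=3$ or $n\geq5$, and let $c(s)=s-1$ on $\ZZ/n$. A permutation $v_1=h$ is paired with $v_2=(ch)^{-1}$, and pairing is linear. Apply Lemma \ref{lem:average}(ii) with $\alpha=\mathrm{id}$ and $\beta=c$. The matrices
$$v_1=\tfrac12(g_1+g_2)=\tfrac12(h_1+h_2),\qquad v_2=\tfrac12\big((ch_1)^{-1}+(ch_2)^{-1}\big)$$
are paired and Hamiltonian. Hence $\scl(w)\leq\frac n2-1$ by \eqref{eq:two} and \eqref{eq:ham}. Since $\nu=n$, Lemma \ref{lem:bounds} gives equality for words without short relations.

Now let $n=4$. The value $\frac76$ was obtained by computer in \cite{brantner}; here is a direct argument. Call a turn $s\to s+j$ a $j$-step, and give the $0$-, $1$-, $2$- and $3$-steps the costs $0,\frac5{12},\frac16,\frac14$.

We claim that a closed walk through all of $\ZZ/4$ costs at least $1$. It has a positive even number of odd steps, and four of them cost at least $1$. If there are only two, there are also at least two $2$-steps. If one of the odd steps is a $1$-step, the cost is then at least $\frac5{12}+\frac14+\frac13=1$. If both are $3$-steps, the number of $2$-steps is odd, and the cost is at least $\frac12+\frac12$.

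Pairing exchanges $j$-steps with $(1-j)$-steps, whose costs always add up to $\frac5{12}$. So the universal word has $\kappa_1(v_1)+\kappa_2(v_2)\leq4\cdot\frac5{12}$, and $\sigma\geq\frac76$.

Let $P_j$ be the shift by $j$. The matrix $v=\frac16(P_0+P_1+2P_2+2P_3)$ is paired with itself. Moreover, $6v-P_0$ is a sum of five $4$-cycles, namely $P_3$ and the four rotations of $0\to2\to3\to1\to0$. Thus $\kappa_i(v)\geq\frac56$ and $\sigma=\frac76$.

Finally, let $w\in\ZZ\ast\ZZ$ be such that the exponents of colour $1$ alternate in sign. The matrix $6v-P_0$ dominates the sum of six cycles: the four digons $s\to s+1\to s$, and the triangles $0\to3\to1\to0$ and $2\to1\to3\to2$. Each meets exponents of both signs, so its vertex set is the support of a relation, and it becomes a disc-vector after we add loops. Give these six disc-vectors the weight $\epsilon$, and the five $4$-cycles the weight $1-\epsilon$. For small $\epsilon>0$ the sum is at most $6v$. Hence $\kappa_1(v)>\frac56$ and $\scl(w)<\frac76$.

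These sign conditions define an open cone, which no finite union of proper subspaces covers. So $\scl$ is not generically $\frac76$. By Lemma \ref{lem:bounds}(ii), it cannot generically be any other constant.
\end{proof}

\section{Generic Value of scl}\label{sec:generic}

We first choose good weights at the level of colours, and then study the turns at a single vertex. This already gives the approximate bound. For the exact value, the choices at different vertices have to be made compatible.

\subsection{Optimal Weights}
A \emph{bundle} is the set $B_{ij}$ of all edges from $i$ to $j$, provided that it is nonempty. A \emph{scheme} is a nonnegative weighting $q$ of the simple directed cycles of colours which passes from $i$ to $j$ with total weight $N_{ij}$. A decomposition into simple cycles gives a scheme. Conversely, a scheme has a \emph{uniform lift} to a decomposition: replace each step of each cycle by an independent, uniformly random edge of the corresponding bundle. So the largest total weight of a scheme is $\nu$. Put $K=\binom k2$.

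\begin{lemma}\label{lem:scheme}
There is a scheme $q$ of total weight $\nu$ which gives each digon $i\to j\to i$ the weight $\min(N_{ij},N_{ji})$. It can be chosen to use at most $K$ other cycles. If $\pi$ is integral, it can instead be chosen to have integer weights.
\end{lemma}

\begin{proof}
Among the optimal schemes (or the optimal integer schemes), take one with the largest weight on digons. Suppose that longer cycles of positive weight pass through both $i\to j$ and $j\to i$. Two such cycles split into the digon and a nonempty closed walk, which in turn splits into simple cycles. Making this exchange increases the weight on digons and does not decrease the total weight, a contradiction. So the digons have the stated weights.

After removing the digons, at most $K$ ordered pairs remain to be covered. This is a linear program with at most $K$ equations, and a basic optimal solution has at most $K$ nonzero variables.
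\end{proof}

\subsection{Frames and Labellings}
It will be useful to allow more general objects than patterns. A \emph{system} is a finite loopless multi-digraph together with, at every vertex, a perfect matching of the incoming with the outgoing edges. We call the matched pairs \emph{syllables}. The graph $\Gamma$ is a system with syllables $s=(e_{s-1},e_s)$. A corner $(e,f)$ makes the turn from the syllable ending in $f$ to the syllable beginning with $e$. Bundles, links, decompositions and turn matrices are defined as before.

\begin{definition}
A \emph{frame} at a vertex $i$ is a nonnegative integer matrix $F(B,B')$, indexed by the incoming bundles $B$ and outgoing bundles $B'$, with row sums $|B|$ and column sums $|B'|$. We picture $F(B,B')$ blank corners, each with one \emph{slot} for an edge of $B$ and one for an edge of $B'$.

The frame is \emph{connected} if the following graph on the bundles at $i$ is connected: join $B$ to $B'$ if they contain the two edges of a syllable, or if $F(B,B')>0$.

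A \emph{labelling} puts the edges of each bundle bijectively into its slots. Each corner then makes a turn, and these turns form a permutation of the syllables at $i$. The labelling is \emph{cyclic} if this permutation has a single cycle.
\end{definition}

\begin{lemma}\label{lem:frame}\mbox{}
\begin{enumerate}[(i)]
\item If the link of $i$ is connected, and $F(B_{ji},B_{ij})>0$ whenever both bundles exist, then $F$ is connected.
\item A connected frame has a cyclic labelling.
\item Given a cyclic labelling, let $X$ be a nonempty set of slots of one bundle, and let $Y$ be the set of their labels. There is a bijection $\alpha:Y\to X$ such that relabelling $X$ by any $g$ which fits $\alpha$ gives a cyclic labelling again.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two bundles belonging to the same neighbour of $i$ are joined. An edge of the link between $h$ and $j$ joins a bundle belonging to $h$ to one belonging to $j$.

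(ii) Form a digraph on the bundles at $i$. Each syllable is an arc from its incoming to its outgoing bundle, and each blank corner is an arc from its outgoing to its incoming bundle. This digraph is connected, and $B$ has in- and outdegree $|B|$, so there is an Euler circuit. Each passage of the circuit through $B$ pairs an edge of $B$ with a slot of $B$. The resulting labelling is cyclic.

(iii) The syllables and corners form one circle, in which each slot is attached to its label. Detach the slots in $X$. The circle crosses all these attachments in the same direction, since they belong to one bundle. It therefore falls into intervals, each joining some $y\in Y$ to an element $\alpha(y)\in X$. Reattaching by $g$ gives one circle exactly when $\alpha g$ has one cycle.
\end{proof}

\begin{proposition}\label{prop:approx}
If all links of $\pi$ are connected, then $\sigma\leq\sigma_0+\frac k\theta$.
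\end{proposition}

\begin{proof}
By Lemma \ref{lem:bounds}, we may assume $\theta\geq2$. Let $p$ be the uniform lift of the scheme $q$ from Lemma \ref{lem:scheme}, and fix $i$. Let $\bar F(B,B')$ be the weight with which $q$ enters $i$ through $B$ and leaves through $B'$. The turn made by a pair of edges in $B\times B'$ has weight $\bar F(B,B')/(|B||B'|)$ in $v_i(p)$.

By the integrality theorem for flows, $\bar F$ is the expectation of a random frame obtained by rounding each entry up or down. All these frames are connected by Lemma \ref{lem:frame}(i). Start with a cyclic labelling of the random frame. Go through the bundles in turn, and relabel all slots of each by a uniformly random fitting bijection, as in Lemma \ref{lem:frame}(iii).

Conditionally on all earlier choices, a given slot of $B$ receives a given edge with probability at most $1/(|B|-1)$. So the turn above occurs with probability at most $\bar F(B,B')/((|B|-1)(|B'|-1))$. The expectation $H$ of the final permutation is thus a Hamiltonian matrix with $(1-\frac1\theta)^2H\leq v_i(p)$. Hence $\kappa_i(v_i(p))\geq1-\frac2\theta$, and we conclude by Proposition \ref{prop:formula}.
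\end{proof}

\subsection{Compatible Labellings}
A partition of the edges of a system into simple cycles defines a frame at every vertex, by counting corners.

\begin{proposition}[Realisation]\label{prop:real}
Consider a system whose bundles all have at least ten edges, and a partition $\mathcal P$ of its edges into simple cycles. Let $I$ be a set of vertices at which the frame of $\mathcal P$ is connected. Then there is a decomposition $p$ with $|p|=|\mathcal P|$ such that $v_i(p)$ is Hamiltonian for all $i\in I$.
\end{proposition}

\begin{proof}
Erase the names of the edges from the members of $\mathcal P$, and remember only their bundles. Each member becomes a \emph{polygon} whose sides are slots. A slot of $B_{ij}$ belongs to the frames at both $i$ and $j$, so it receives one label from each end. The idea is to make these two labels equal for one slot of every polygon, and equal in distribution for the others.

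At a vertex in $I$, call a labelling \emph{good} if it is cyclic. At any other vertex, call every labelling good. Good labellings exist by Lemma \ref{lem:frame}(ii). The relabelling statement (iii) also holds for good labellings, since outside $I$ we may take $\alpha$ arbitrarily. We proceed in four steps.

\textbf{Step (1):} \emph{We pin one slot of each polygon, leaving at least five slots of every bundle unpinned.}

Choose two slots of each polygon, and regard the polygon as an edge joining their bundles. In the resulting multigraph, $B$ has degree at most $|B|$. Orient it so that in- and outdegree differ by at most one at each vertex, and pin the slot at the head of each edge. At least $\lfloor|B|/2\rfloor\geq5$ slots of $B$ stay unpinned.

\textbf{Step (2):} \emph{We find good labellings which agree on all pinned slots.}

Start with any good labellings, and treat the pinned slots one at a time. Let $z$ be a pinned slot of $B_{ij}$, and let $X$ be the set of all slots of this bundle other than those already treated. The treated slots have the same labels at $i$ and $j$, so $X$ carries the same set $Y$ of labels at both ends. Lemma \ref{lem:frame}(iii) gives bijections $\alpha$ at $i$ and $\beta$ at $j$. By Lemma \ref{lem:average}(i), we can relabel $X$ at both ends so that the labellings stay good and agree on $z$. No treated slot is affected.

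\textbf{Step (3):} \emph{We find random good labellings such that the pinned labels are constant, and the two labels of every slot have the same distribution.}

Start from Step (2), and treat the bundles one at a time. For $B_{ij}$, let $X$ be its set of unpinned slots. Their set of labels $Y$ is not random, and is the same at both ends. Sample the current labellings at $i$ and $j$, and obtain $\alpha$ and $\beta$ as before. Since $|X|\geq5$, Lemma \ref{lem:average}(ii) provides $g_1,g_2,h_1,h_2$. Relabel $X$ by $g_1$ or $g_2$ at $i$, and by $h_1$ or $h_2$ at $j$, each with probability $\frac12$.

As $g_1+g_2=h_1+h_2$ for every sample, each slot in $X$ now has the same label distribution at both ends. The labels of the other bundles have not changed, so earlier agreements persist.

\textbf{Step (4):} \emph{We assemble the decomposition.}

Let a polygon have slots $z_0,z_1,\dots,z_l=z_0$, with $z_0$ pinned. For $1\leq a\leq l$, the random labelling at the vertex between $z_{a-1}$ and $z_a$ gives a joint distribution $\mu_a$ for the labels of these two slots. By Step (3), the second marginal of $\mu_a$ is the first marginal of $\mu_{a+1}$. So there is a Markov chain $f_0,\dots,f_l$ of edges in which $(f_{a-1},f_a)$ has distribution $\mu_a$. The label of $z_0$ is constant, so $f_l=f_0$. We obtain a random closed walk whose corners have the distributions $\mu_a$.

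Let $p$ be the sum, over all polygons, of the distributions of these walks. Then $|p|=|\mathcal P|$. Every edge is covered with weight one, because a labelling puts it into exactly one slot. Finally, $v_i(p)$ is the expectation of the permutation defined by the random labelling at $i$. For $i\in I$, it is therefore Hamiltonian.
\end{proof}

\subsection{Proof of the Generic Value Theorem}
By Proposition \ref{prop:approx} and Lemma \ref{lem:bounds}, it only remains to prove the case $\delta=0$ of the following statement.

\begin{theorem}\label{thm:thick}
If $\pi$ is thick and has $\delta$ disconnected links, then $\sigma\leq\sigma_0+\frac\delta2$.
\end{theorem}

\begin{proof}
Let $I$ be the set of colours with connected link. By Proposition \ref{prop:formula} and \eqref{eq:ham}, we need a decomposition $p$ of weight $\nu$ such that $v_i(p)$ is Hamiltonian for all $i\in I$.

If $\pi$ is integral, take the integer scheme from Lemma \ref{lem:scheme}, and realise it by a partition into cycles. Its frames at $I$ are connected by Lemma \ref{lem:frame}(i), so Proposition \ref{prop:real} applies.

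Otherwise, $k\geq3$ and $\theta\geq2k^2$. Write the scheme from Lemma \ref{lem:scheme} as $q=q'+q''$, where $q'$ is its integer part. Then $q'$ contains all the digons, and $q''$ has total weight at most $K$. The weight $\varphi_B$ with which $q''$ passes through a bundle $B$ is an integer, since the weights of $q$ and $q'$ through $B$ are integers. The $\varphi_B$ sum to at most $K$ over the bundles entering any one vertex, and likewise over those leaving it.

\textbf{Step (1):} \emph{We set aside edges for $q''$.}

For each $i\in I$, mark at most $k-2$ syllables which account for a spanning tree of the link. We choose $\varphi_B$ \emph{loose} edges in each bundle $B$, so that no marked syllable contains a loose edge and no syllable contains two.

This can be done greedily. When we choose an edge of $B_{ij}$, the marked syllables exclude at most $2(k-2)$ candidates. The loose edges entering $i$, those leaving $j$, and those already chosen in $B_{ij}$ exclude at most $K$ candidates each. Altogether this is less than $2k^2$. Every bundle keeps at least $2k^2-K\geq10$ other edges, which we call \emph{firm}.

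\textbf{Step (2):} \emph{We remove the loose edges.}

Let $p''$ be the uniform lift of $q''$ to the loose edges. It covers each of them with weight one. So its corners at $i$ form a doubly stochastic matrix between the loose incoming and the loose outgoing edges. By Birkhoff's theorem, this matrix is the expectation of a random perfect matching $\omega_i$. Choose the $\omega_i$ independently, and write $\omega=(\omega_i)$.

For each value of $\omega$, define a system $\Gamma_\omega$ on the firm edges as follows. Keep all syllables with two firm edges. Whenever $\omega_i$ contains the corner $(e_{t-1},e_s)$, fuse the syllables $s$ and $t$ into the single syllable $(e_{s-1},e_t)$. Both of its edges are firm by Step (1), and no syllable takes part in two fusions.

\textbf{Step (3):} \emph{We apply the integral case.}

The scheme $q'$ is realised by a partition of the firm edges into cycles. Its frames in $\Gamma_\omega$ are connected at $I$ by Lemma \ref{lem:frame}(i), because the marked syllables and the digons have survived. Proposition \ref{prop:real} gives a decomposition $p_\omega$ of $\Gamma_\omega$, with the same weight as $q'$, whose turn matrices at $I$ are Hamiltonian.

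Inserting the turns $s\to t$ of $\omega_i$ changes a single cycle through the syllables of $\Gamma_\omega$ at $i$ into a single cycle through $S_i$. So for $i\in I$, the turns of $p_\omega$ and $\omega_i$ together form a Hamiltonian matrix on $S_i$. Taking expectations, we see that $p=p''+\mathbb E\,p_\omega$ is the required decomposition.
\end{proof}

\begin{remark}\label{rem:scope}
Seymour \cite{seymour} proved that if an Eulerian digraph has a linkless embedding in $3$-space, then the maximal number of edge-disjoint directed cycles equals the minimal number of edges meeting all directed cycles. The number $\nu$ lies between these two. Hence $\pi$ is integral whenever $k\leq5$ or $\Gamma$ is planar.

For fixed $k\geq3$, a random pattern of length $m$ is essentially a simple random walk on the complete graph with $k$ vertices, conditioned to close up. The probability of closing up tends to $\frac1k$. By the law of large numbers, with probability tending to one, every triple $hij$ with $h\neq i\neq j$ occurs at least $2k^2$ times. So almost all long patterns are thick and have connected links.
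\end{remark}

\begin{example}
The pattern $(1\,2\cdots k)^n$ is integral with $\nu=n$, and its links are connected. For $n\geq10$, generic words with this pattern have $\scl=\frac{k-1}{2k}m-\frac k2$. For $k\geq3$, this exceeds $\frac m4-\frac k2$ by an amount linear in $m$.
\end{example}

\section{Disconnected Links}\label{sec:links}

In this section, the functions $\kappa_i$ are those of the universal word. In particular, $\kappa_i\leq1$.

\subsection{An Obstruction}

\begin{lemma}\label{lem:obstruction}
If some link of $\pi$ is disconnected, then $\sigma\geq\frac m4-\frac{k-1}2$.
\end{lemma}

\begin{proof}
Suppose that the link of $i$ is disconnected. Its components divide $S_i$ into at least two nonempty classes. A disc-vector visits every syllable, so it contains at least two turns between different classes. Digons make no such turns. A closed walk of length $l\geq3$ has at most $\lfloor l/2\rfloor\leq l-2$ corners at $i$. Hence every decomposition $p$ satisfies
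$$2\kappa_i(v_i(p))\leq\sum_Cp(C)\,(\mathrm{length}(C)-2)=m-2|p|.$$
So $|p|+\kappa_i(v_i(p))\leq\frac m2$, and Proposition \ref{prop:formula} gives the claim.
\end{proof}

We can now say when the lower bound of \cite{brantner} is the true generic value.

\begin{corollary}
Let $\theta\geq10$. Then $\sigma=\frac m4-\frac k2$ if and only if all links are connected and $N_{ij}=N_{ji}$ for all $i,j$.
\end{corollary}

\begin{proof}
We have $\nu\leq\frac m2$, with equality exactly when $N_{ij}=N_{ji}$ for all $i,j$. In that case $\pi$ is integral. Now combine the Generic Value Theorem with Lemmas \ref{lem:bounds} and \ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of the Three-Factor Theorem]
Since $\Gamma$ is Eulerian, we have $W=N_{23}-N_{32}=N_{31}-N_{13}$. Removing as many digons as possible leaves $|W|$ triangles. By Lemma \ref{lem:scheme}, $\pi$ is integral and $\nu=\frac12(m-|W|)$. If all links are connected, the Generic Value Theorem gives the result.

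Suppose that the link of $1$, say, is disconnected. Then $212$ and $313$ both occur, and $1$ occurs in no other triple. In particular $W=0$. If the link of $2$ were disconnected too, the pattern could never leave the alternation $1212\cdots$, which is absurd. The same applies to the link of $3$. So $\delta=1$, and Theorem \ref{thm:thick} and Lemma \ref{lem:obstruction} give $\sigma=\frac m4-1$.
\end{proof}

\begin{example}
The second case occurs for $(21)^n(23)^n(13)^n(23)^n$, which has thickness $n$. For a random pattern with three colours, $3W$ is a sum of $m$ independent signs conditioned to be divisible by $3$. So $\sigma-\frac m4$ is typically of order $\sqrt m$.
\end{example}

\subsection{Complexity of the Generic Value}

\begin{proof}[Proof of the Hardness Theorem]
We reduce from the directed Hamiltonian cycle problem, which is NP-complete \cite{karp}. Let $D_0$ be a simple digraph with at least two vertices. Attach nine new vertices to each of its vertices, by arcs in both directions. Then add a loop at every old and new vertex, and call the result $D$. A \emph{tour} is a closed walk which visits each vertex of $D$ exactly ten times.

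A tour has to leave each old vertex at least nine times for new vertices, and at least once along $D_0$. It therefore leaves exactly once along $D_0$, and yields a Hamiltonian cycle of $D_0$. Conversely, a Hamiltonian cycle extends to a tour by making one excursion, with nine loops, to each new vertex. So it is NP-hard to decide whether $D$ has a tour.

\textbf{Step (1):} \emph{We construct a pattern.}

Take colours $0$ and $\infty$, and two colours $x^+,x^-$ for each vertex $x$ of $D$. Write $d^+(x),d^-(x)$ for the out- and indegree of $x$. The bundles have sizes
\begin{gather*}
N_{0,x^+}=N_{x^-,0}=10,\qquad N_{x^+,y^-}=20\ \text{ for each arc $xy$ of $D$},\\
N_{\infty,x^+}=20d^+(x)-10,\qquad N_{x^-,\infty}=20d^-(x)-10.
\end{gather*}
This graph is Eulerian. Let $T_1,\dots,T_b$ be the triangles $\infty\to x^+\to y^-\to\infty$, one for each arc $xy$. Begin the pattern with $T_1T_1T_2T_2\cdots T_bT_b$. Complete it by an Euler circuit of the remaining edges which passes through $0$ only in the form $x^-\,0\,x^+$. Such a circuit exists: after we replace these paths by single edges, the remaining graph is balanced, and every vertex in it other than $\infty$ is still adjacent to $\infty$.

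The pattern $\pi$ is computed in polynomial time and has $\theta=10$. Its initial segment connects the link of $\infty$. It also connects all neighbours of $x^\pm$ other than $0$, and any passage to or from $0$ joins $0$ to one of them. So only the link of $0$ is disconnected. For each $x$ there are ten syllables of the form $x^-\,0\,x^+$, and we say that they lie \emph{over} $x$.

Every closed walk has length $3j$ for some $j$, and passes $j$ times through $\{0,\infty\}$. Let $f$ be a nonnegative integral circulation on $D$ with outflow ten at every vertex, such as ten times the loops. It defines a partition $\mathcal P_f$ into triangles: for each arc $xy$, complete $f(xy)$ of the edges $x^+\to y^-$ through $0$, and the others through $\infty$. Hence $\nu=\frac m3$, and $\pi$ is integral and thick.

\textbf{Step (2):} \emph{If $D$ has a tour, then $\sigma=\sigma_0$.}

Let $f$ count the arcs of the tour. In the frame of $\mathcal P_f$ at $0$, syllables join $B_{x^-,0}$ to $B_{0,x^+}$, and corners join $B_{0,x^+}$ to $B_{y^-,0}$ whenever $f(xy)>0$. So this frame is connected. The other frames are connected by Lemma \ref{lem:frame}(i), as there are no opposite bundles. Now apply Proposition \ref{prop:real}.

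\textbf{Step (3):} \emph{If $D$ has no tour, then $\sigma\geq\sigma_0+\frac14$.}

Let $p$ be a decomposition, and let $\eta$ be the total weight of the corners at $0$ which lie in walks other than triangles. Since $j-1\geq\frac j2$ for $j\geq2$, we have $|p|\leq\frac m3-\frac\eta2$.

A triangle through $0$ makes a turn from a syllable over $x$ to a syllable over $y$, where $xy$ is an arc of $D$. As there is no tour, every single cycle through $S_0$ contains a turn which is not of this kind. In a weighted sum of disc-vectors bounded by $v_0(p)$, these cycles therefore have total weight $a\leq\eta$. The other disc-vectors visit each syllable at least twice, so they have total weight at most $\frac{1-a}2$. Hence $\kappa_0(v_0(p))\leq\frac{1+\eta}2$, and
$$|p|+\kappa_0(v_0(p))\leq\nu+\tfrac12.$$
The claim follows from Proposition \ref{prop:formula}.
\end{proof}

For two factors, the exact formula holds from thickness five onwards and fails at thickness four. We do not know the best threshold in general. For patterns which are not integral, our proof needs $\theta\geq2k^2$, and below that we only have the error bound of Proposition \ref{prop:approx}. We expect that the dependence on $k$ is unnecessary:

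\begin{conjecture}
There is an absolute constant $\theta_0$ such that $\sigma(\pi)=\sigma_0(\pi)$ for every pattern with connected links and thickness at least $\theta_0$.
\end{conjecture}

\end{document}
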